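\documentclass[11pt]{amsart}
\usepackage{times,amsmath,amsthm,amsfonts,amssymb}
\usepackage{fullpage}

\title[Multiplier and complex zero decreasing sequences]{Multiplier Sequences and Complex Zero Decreasing Sequences for Laguerre and Jacobi Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\R}{\mathbb R}
\newcommand{\HH}{\mathbb H}
\newcommand{\LP}{\mathcal{LP}_2}
\newcommand{\im}{\operatorname{Im}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}[section]
\newtheorem{lem}[thm]{\sc Lemma}
\newtheorem{prop}[thm]{\sc Proposition}
\newtheorem{cor}[thm]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{qn}[thm]{\sc Question}
\theoremstyle{remark}
\newtheorem*{rmk}{\sc Remark}

\begin{document}
\begin{abstract}
We characterize the multiplier sequences for every Jacobi basis, the generalized Laguerre bases being the limiting case $\beta\to\infty$. We also find explicitly all complex zero decreasing sequences for the generalized Laguerre and Jacobi bases. As applications we prove two conjectures of Chasse, Forg\'acs and Piotrowski on Legendre multiplier sequences.
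\end{abstract}
\maketitle

\section{Introduction}

Let $Q=\{q_n\}_{n=0}^\infty$ be a basis of $\R[x]$ with $\deg q_n=n$. A real sequence $\{\gamma_n\}_{n=0}^\infty$ acts on polynomials through the linear operator $T[q_n]=\gamma_nq_n$. Write $Z_C(f)$ for the number of non-real zeros of $f$, counted with multiplicity. The sequence is a \emph{$Q$-multiplier sequence} if $Z_C(f)=0$ implies $Z_C(Tf)=0$. It is a \emph{complex zero decreasing sequence} (CZDS) for $Q$ if, more strongly, $Z_C(Tf)\le Z_C(f)$ for all $f\in\R[x]$. It is \emph{trivial} if it vanishes outside two consecutive indices. We use the word \emph{classical} when $q_n=x^n$.

P\'olya and Schur \cite{PS} found the classical multiplier sequences in 1914, and Piotrowski \cite{P} found those for the Hermite basis in 2007. For the generalized Laguerre polynomials $L_n^{(\alpha)}$, $\alpha>-1$, the following was proved in 2010.

\begin{thm}\label{FPthm}\emph{(Forg\'acs--Piotrowski \cite{FP})}
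The sequence $\{n+c\}$ is an $L^{(\alpha)}$-multiplier sequence exactly when $0\le c\le\alpha+1$. For each $m\ge1$, the sequence $\{n(n-1)\cdots(n-m+1)\}$ is an $L^{(\alpha)}$-multiplier sequence.
\end{thm}

A full description followed two years later. Here $(a)_j=a(a+1)\cdots(a+j-1)$.

\begin{thm}\label{BOthm}\emph{(Br\"and\'en--Ottergren, Theorem 1.1 in \cite{BO})}
A nontrivial sequence is an $L^{(\alpha)}$-multiplier sequence if and only if
\[
\gamma_n=\sum_j p_j\,\frac{n(n-1)\cdots(n-j+1)}{(\alpha+1)_j},
\]
where $p(y)=\sum p_jy^j$ is a real polynomial with all its zeros in $[-1,0]$.
\end{thm}

The Laguerre polynomials are limits of the Jacobi polynomials $P_n^{(\alpha,\beta)}$, for which much less has been known. Low degree Legendre multiplier sequences were studied in \cite{BDFU,FHMS}, and Bates and Yoshida \cite{BY} treated the Jacobi sequences $\{n(n+\alpha+\beta+1)+c\}$. Chasse, Forg\'acs and Piotrowski \cite{CFP} showed that a Legendre multiplier sequence which is a polynomial in $n$ is a polynomial in $n^2+n$; see \cite{PSh} for the Chebyshev basis. They left open whether sequences of infinite order exist, and posed the characterization of Legendre multiplier sequences as their central problem.

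Examples of CZDS for the Laguerre and Jacobi bases were constructed in \cite{B6}. In the classical case the polynomial CZDS are known.

\begin{thm}\label{CCthm}\emph{(Craven--Csordas, Theorem 2.13 in \cite{CC})}
Let $H\ne0$ be a real polynomial, and let $m$ be the least nonnegative integer with $H(m)\ne0$. Then $\{H(n)\}$ is a classical CZDS if and only if all zeros of $H$ are real and less than $m$.
\end{thm}

In this paper we go beyond Theorems \ref{FPthm} and \ref{BOthm} in two directions.

First, we characterize the Jacobi multiplier sequences for all $\alpha,\beta>-1$ (Theorem \ref{MS}). Every nontrivial one is a polynomial in $n(n+\alpha+\beta+1)$, apart from an alternating family that occurs exactly when $\alpha-\beta$ is an integer. The interval condition of Theorem \ref{BOthm} is replaced by the stability of one explicit polynomial in two variables.

Second, we list all CZDS for the Laguerre and Jacobi bases (Theorem \ref{CZ}). For $L^{(\alpha)}$ the nontrivial ones are the nonzero multiples of
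\begin{equation}\label{laglist}
n(n-1)\cdots(n-m+1)\,(n+\alpha+1)_r\prod_{i=1}^{l}(n-\xi_i),\qquad -(\alpha+1+r)<\xi_i<m,
\end{equation}
where $m,r,l\ge0$ are integers. Section \ref{leg} applies the results to the two conjectures of \cite{CFP}.

Let $\HH$ be the open upper half-plane. A polynomial is \emph{stable} if it does not vanish when all its variables lie in $\HH$. Let $\LP$ be the class of locally uniform limits of real stable polynomials in two variables. As in \cite{FP,BO}, we rely on the following theorem.

\begin{thm}\label{BBthm}\emph{(Borcea--Br\"and\'en, Theorem 5 in \cite{BB})}
Let $T$ be a linear operator on $\R[x]$ of rank at least three, and put $E(x,w)=T[e^{xw}]=\sum T[x^n]w^n/n!$. Then $T$ preserves reality of zeros if and only if $E(x,-w)\in\LP$ or $E(x,w)\in\LP$.
\end{thm}

Throughout, $Z_C(0)=0$ and $D=d/dx$. We put $a=\alpha+1>0$ and $b=\beta+1>0$, and write $P_n^{a,b}$ for $P_n^{(\alpha,\beta)}$. Since $P_n^{a,b}(-x)=(-1)^nP_n^{b,a}(x)$, exchanging $a$ and $b$ changes neither class of sequences. We therefore assume $a\le b$, except in Lemmas \ref{endpoint}, \ref{second} and \ref{transfer}.

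\section{Trivial and Polynomial Sequences}

Any combination of two consecutive orthogonal polynomials has only real zeros, so trivial sequences are CZDS for all our bases. Every $Q$-multiplier sequence is a classical one \cite[Theorem 158]{P}, and a classical multiplier sequence has no zero term between two nonzero terms \cite{PS}. Hence the operator of a nontrivial multiplier sequence has rank at least three.

We need some standard formulas \cite[Chapter IV]{Sz}. Put
\[
\delta=\delta_{a,b}=(x^2-1)D^2+\big(a(x+1)+b(x-1)\big)D,\qquad \lambda(t)=t(t+a+b-1),
\]
and $\Lambda_j(n)=\prod_{i=0}^{j-1}(\lambda(n)-\lambda(i))$. The polynomials $P_n=P_n^{a,b}$ satisfy $\delta P_n=\lambda(n)P_n$, and $\lambda(0)<\lambda(1)<\cdots$. Moreover
\begin{equation}\label{values}
2^jP_n^{(j)}(1)=\frac{(a)_n}{n!}\,\frac{\Lambda_j(n)}{(a)_j},\qquad
(-2)^jP_n^{(j)}(-1)=(-1)^n\frac{(b)_n}{n!}\,\frac{\Lambda_j(n)}{(b)_j}.
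\end{equation}
Finally $\delta[e^{xw}]=\delta^*[e^{xw}]$, where
\[
\delta^*=w^2(\partial_w^2-1)+(a+b)w\,\partial_w+(a-b)w .
\]

The idea of studying $E$ and $\partial_xE$ at an endpoint of the interval of orthogonality is taken from \cite{BO}. In place of the Wronskian inequality used there, we use a growth estimate.

\begin{lem}\label{endpoint}
Let $T$ be the operator of a nontrivial Jacobi multiplier sequence, and let $x_0=\pm1$. There are $s\in\{1,-1\}$ and a real polynomial $\pi\ne0$ such that $(Tf)(x_0)=(\pi(D)f)(s)$ for all $f\in\R[x]$.
\end{lem}

\begin{proof}
By reflection we may take $x_0=1$. By Theorem \ref{BBthm}, $E(x,\eta w)\in\LP$ for some $\eta=\pm1$. Thus $\Phi(w)=E(1,w)$ is in the Laguerre--P\'olya class, and $\Phi\not\equiv0$ because $P_n(1)\ne0$ for all $n$. Put $\phi=\Phi'/\Phi$ and $\psi(w)=\partial_xE(1,w)/\Phi(w)$. Since $T$ commutes with $\delta$, we have $\delta E=\delta^*E$. At $x=1$ this reads
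\begin{equation}\label{riccati}
2a\psi=w^2(\phi'+\phi^2-1)+(a+b)w\phi+(a-b)w .
\end{equation}

A polynomial without zeros in $\HH$ has a logarithmic derivative with nonpositive imaginary part at $x=1$, if it does not vanish there. Passing to the limit gives $\im\psi(\eta w)\le0$ for $w\in\HH$. By the Herglotz representation and the symmetry $\psi(\bar w)=\overline{\psi(w)}$, it follows that $\psi(it)=O(t)$ as $t\to+\infty$.

Let $w_j$ be the zeros of $\Phi$, and let $e^{-\kappa w^2}$, $\kappa\ge0$, be its Gaussian factor. The Hadamard product gives
\begin{equation}\label{had}
|\phi'(it)|\le 2\kappa+\sum_j\frac1{t^2+w_j^2}=\frac{|\im\phi(it)|}{t}.
\end{equation}
So \eqref{riccati} yields $|\phi(it)^2-1|\le C(1+|\phi(it)|)/t$ for large $t$. Hence $\phi(it)$ is bounded, and therefore lies within $O(1/t)$ of the set $\{1,-1\}$. In particular $t\,|\im\phi(it)|$ is bounded. By \eqref{had}, $\kappa=0$ and $\Phi$ has finitely many zeros. Thus $\Phi(w)=e^{sw}\pi(w)$ with $s=\lim\phi(it)=\pm1$. Comparing coefficients of $w^n$ proves the lemma.
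\end{proof}

We single out two types of sequences. For \emph{type I} put $\varepsilon=1$ and $(a',b')=(a,b)$. For \emph{type II}, which is defined only when $b-a$ is an integer, put $\varepsilon=-1$ and $(a',b')=(b,a)$. In both cases $d=b-b'$ is a nonnegative integer. A sequence is of the given type if
\begin{equation}\label{types}
\gamma_n=\varepsilon^n\,\frac{(b)_n}{(b')_n}\sum_jp_j\,\frac{\Lambda_j(n)}{(a')_j(b)_j}
\end{equation}
for a real polynomial $p(y)=\sum p_jy^j\ne0$. Equivalently,
\begin{equation}\label{Hdef}
\gamma_n=\varepsilon^nH(n),\qquad H(t)=(t+a)_d\,h(\lambda(t)),
\end{equation}
for a real polynomial $h\ne0$. The sequence determines its type and the polynomials $p$ and $h$.

\begin{prop}\label{poly}
Every nontrivial Jacobi multiplier sequence is of type I or of type II.
\end{prop}

\begin{proof}
Apply Lemma \ref{endpoint} to $f=P_n$ and use \eqref{values}. If $s=x_0$ for one of the two endpoints, then $\gamma_n$ is a polynomial in $\lambda(n)$, which is type I. Otherwise there are polynomials $h_1,h_2\ne0$ with
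\[
(-1)^n\gamma_n=\frac{(b)_n}{(a)_n}h_1(\lambda(n))=\frac{(a)_n}{(b)_n}h_2(\lambda(n)).
\]
Since $(b)_n/(a)_n\sim Cn^{b-a}$, we get $b-a=\deg h_2-\deg h_1$. This is an integer, and the sequence is of type II.
\end{proof}

\section{Jacobi Multiplier Sequences}

It remains to decide which polynomials $p$ may appear in \eqref{types}. Let $\mathcal M_{a,b}$ be the linear map $u^iv^j\mapsto u^iv^j/((a)_i(b)_j)$. To the sequence \eqref{types} we attach the polynomial
\begin{equation}\label{Fdef}
F(u,v)=\mathcal M_{a',b'}\big[(1+v)^d\,p(u+v+uv)\big].
\end{equation}
Call a real polynomial \emph{admissible} if it is stable and its nonzero coefficients all have the same sign. We also write
\[
\ell_k^a(u)=\sum_j\binom kj\frac{u^j}{(a)_j}=\frac{L_k^{(a-1)}(-u)}{L_k^{(a-1)}(0)} .
\]

\begin{lem}\label{symbol}
Let $T$ be the operator of \eqref{types}, and put $(Sf)(x)=(Tf)(\varepsilon x)$. Then
\[
S[e^{xw}]=e^{xw}F\big((x-1)w,(x+1)w\big).
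\]
\end{lem}

\begin{proof}
By linearity we may take $p(y)=(1+y)^k$, so that $F=\ell_k^{a'}(u)\,\ell_{k+d}^{b'}(v)$. Write $F=\sum c_{ij}u^iv^j$ and let $S_0=\sum c_{ij}(x-1)^i(x+1)^jD^{i+j}$. We must show that $S=S_0$.

In the coordinates $u=(x-1)w$, $v=(x+1)w$ we have $S_0[e^{xw}]=e^{(u+v)/2}F$ and
\[
\partial_x=w(\partial_u+\partial_v),\qquad w\partial_w=u\partial_u+v\partial_v,\qquad 2w=v-u.
\]
Using $a'+b'=a+b$, we obtain
\[
\delta_{a',b'}-\delta^*=(v-u)\Big(u\partial_u^2+a'\partial_u-v\partial_v^2-b'\partial_v+\frac{v-u}4+\frac{b-a}2\Big).
\]
Applied to $e^{(u+v)/2}F$, this gives $(v-u)e^{(u+v)/2}$ times
\[
\big(u\partial_u^2+(a'+u)\partial_u\big)F-\big(v\partial_v^2+(b'+v)\partial_v\big)F+dF .
\]
By Laguerre's differential equation the last expression is $kF-(k+d)F+dF=0$. Hence $\delta_{a',b'}S_0=S_0\delta_{a,b}$, and so $S_0P_n^{a,b}=\mu_nP_n^{a',b'}$ for some numbers $\mu_n$.

Now $(S_0f)(-1)=(\ell_k^{a'}(-2D)f)(-1)$. Taking $f=P_n^{a,b}$ and using \eqref{values}, we find
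\[
\mu_n=\frac{(b)_n}{(b')_n}\sum_j\binom kj\frac{\Lambda_j(n)}{(a')_j(b)_j}=\varepsilon^n\gamma_n .
\]
Since also $SP_n^{a,b}=\varepsilon^n\gamma_nP_n^{a',b'}$, the two operators agree.
\end{proof}

The next lemma uses two known facts. The first is that the homogenization of a real polynomial is stable if and only if the polynomial is admissible (\cite[Theorem 4.5]{BBL} and \cite[Theorem 6.1]{COSW}). The second is G\aa rding's theorem \cite{G}. Let $R$ be a real homogeneous polynomial with $R(\mathbf e)\ne0$, and suppose $z\mapsto R(\mathbf x+z\mathbf e)$ has only real zeros for every real $\mathbf x$. Then the component $\mathcal C$ of the real set $\{R\ne0\}$ that contains $\mathbf e$ is a convex cone, and $R(\mathbf x+i\mathbf y)\ne0$ for real $\mathbf x$ and $\mathbf y\in\mathcal C$.

\begin{lem}\label{cone}
Let $F\in\R[u,v]$ have degree $K$ in $u$ and degree $L$ in $v$, and suppose that the coefficient $c$ of $u^Kv^L$ is nonzero. Then $G(x,w)=F((x-1)w,(x+1)w)$ has no zeros with $\im x>0>\im w$ if and only if $F$ is admissible.
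\end{lem}

\begin{proof}
Let $N=K+L$ and $R(u,v,t)=t^NF(u/t,v/t)$. The condition on $G$ says that
\[
P(x,t)=R(x-1,x+1,t)=t^NG(x,1/t)
\]
is stable. If $F$ is admissible, then $R$ is stable, and hence so is $P$.

Conversely, let $P$ be stable. For real $t$, the polynomial $P(\cdot,t)$ has degree $N$, and it has only real zeros by Hurwitz's theorem. For real $u,v,t$ with $s=(v-u)/2\ne0$,
\[
R(u+z,v+z,t)=s^NP\big((z+u+s)/s,\;t/s\big)
\]
therefore has only real zeros in $z$. By continuity the same holds for $u=v$. So G\aa rding's theorem applies with $\mathbf e=(1,1,0)$.

As $R(u,v,0)=cu^Kv^L$, the cone $\mathcal C$ contains $(u,v,0)$ for all $u,v>0$. The polynomial $R(x,x,t)=\lim_{\tau\to\infty}\tau^{-N}P(\tau x,\tau t)$ is nonzero, hence stable. Thus $R(1,1,t)=i^{-N}R(i,i,it)\ne0$ for $t>0$, and $\mathcal C$ contains $(1,1,t)$ for all $t\ge0$. By convexity $\mathcal C$ contains the open positive octant. Hence $R$ is stable and $F$ is admissible.
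\end{proof}

These lemmas and Proposition \ref{poly} give our first main result.

\begin{thm}\label{MS}
Let $-1<\alpha\le\beta$. A nontrivial sequence is a $P^{(\alpha,\beta)}$-multiplier sequence if and only if it has the form \eqref{types}, of type I or II, and the polynomial $F$ in \eqref{Fdef} is stable with all its nonzero coefficients of one sign.
\end{thm}

\begin{proof}
By Proposition \ref{poly} we may assume \eqref{types}. The operator $T$ preserves reality of zeros if and only if $S$ does. By Lemma \ref{symbol}, $E=S[e^{xw}]=e^{xw}G(x,w)$ with $G$ as in Lemma \ref{cone}. That lemma applies, with $K=\deg p$ and $L=K+d$.

If $F$ is admissible, the stable polynomials $(1-xw/m)^mG(x,-w)$ converge to $E(x,-w)$, and Theorem \ref{BBthm} shows that $S$ preserves reality of zeros.

Conversely, suppose $S$ preserves reality of zeros. Fix $w\in\HH$ with $G(\cdot,w)\not\equiv0$. If $E(x,w)$ belonged to $\LP$, then $\im(\partial_xE/E)\le0$ for $x\in\HH$. But $\partial_xE/E\to w$ as $x\to i\infty$. Hence it is $E(x,-w)$ that belongs to $\LP$. By Hurwitz's theorem $G(x,-w)$ is stable, so $F$ is admissible.
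\end{proof}

The sufficiency argument of \cite{BO} now carries over to both types.

\begin{cor}\label{interval}
If all zeros of $p$ lie in $[-1,0]$, then \eqref{types} is a Jacobi multiplier sequence.
\end{cor}

\begin{proof}
Up to a constant, $(1+v)^dp(u+v+uv)$ is a product of factors $1+v$ and $(1+u)(1+v)-z$ with $0\le z\le1$. These are stable and have nonnegative coefficients.

Suppose $\sum f_ju^j$ has degree $k$ and no zeros in $\HH$. Then $\sum f_ju^j/(a')_j$ is its Schur--Szeg\H{o} composition with $\ell_k^{a'}$, whose zeros are negative. By Szeg\H{o}'s composition theorem \cite[Chapter 3]{RS}, it has no zeros in $\HH$ either. Applying this in $u$, and then in $v$ with $b'$ for $a'$, shows that $F$ is admissible.
\end{proof}

\begin{rmk}
Fix $a$ and $p$, and let $b\to\infty$ in type I. Then $P_n^{a,b}(1-2x/b)\to L_n^{(\alpha)}(x)$, and \eqref{types} tends to the sequence in Theorem \ref{BOthm}. For finite $b$ the condition of Corollary \ref{interval} is in general not necessary, as Section \ref{leg} shows.

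For $p=y+t$ we have $F=(1+u/a)(1+v/b)-(1-t)$. So $\{\lambda(n)+c\}$ is a multiplier sequence exactly when $0\le c\le ab$. This is the case treated in \cite{BY}, and its limit is the first part of Theorem \ref{FPthm}.

Taking $p=1$ shows that type II occurs whenever $\beta-\alpha$ is an integer. For example, $\{(-1)^n(2n+1)\}$ is a $P^{(-1/2,1/2)}$-multiplier sequence.
\end{rmk}

\section{Complex Zero Decreasing Sequences}

In this section the parameters $(a,\infty)$ stand for the Laguerre basis $L^{(a-1)}$. In that case we put
\[
\delta=(x-a)D-xD^2,\qquad\lambda(t)=t,\qquad\rho=\infty .
\]
Type I then means that $\gamma_n=H(n)$ for a polynomial $H=h\ne0$, and there is no type II. For finite $b$ we put $\rho=(a+b-1)/2$, so that $\lambda(t)=\lambda(-2\rho-t)$.

Given $H$ as in \eqref{Hdef}, let $m$ and $r$ be the least nonnegative integers with $H(m)\ne0$ and $H(-a-r)\ne0$. Our condition is
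\begin{equation}\label{C}\tag{C}
\text{every zero $\xi$ of $H$ is real and less than $m$, and none satisfies $-\rho\le\xi\le-a-r$.}
\end{equation}
The last clause is automatic when $b-a\le1$, since then $\rho\le a$. It is also automatic for type II, since then $a+r\ge a+d=b>\rho$.

We call an operator \emph{zero decreasing} if it never increases $Z_C$. By Hurwitz's theorem, $Z_C$ cannot increase under locally uniform limits. In checking that an operator is zero decreasing, we may thus assume that the real zeros of the input are simple and avoid a given finite set.

\subsection{Sufficiency}
Put $\sigma=1-x^2$ and $\omega=|x-1|^a|x+1|^b$ if $b<\infty$. Put $\sigma=x$ and $\omega=|x|^ae^{-x}$ if $b=\infty$. In both cases $(\omega f')'=-(\omega/\sigma)\,\delta f$.

\begin{lem}\label{second}
The operator $T=\delta+c$ is zero decreasing in each of the following cases:
\begin{enumerate}
\item $b=\infty$ and $0<c\le a$;
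\item $b<\infty$ and $c=AB$, where $A,B>0$, $A+B=a+b-1$ and $A\le\min(a,b)$.
\end{enumerate}
\end{lem}

\begin{proof}
On the closure of each component of $\{\sigma<0\}$ there is a positive analytic solution of $T\phi=0$. In case (1) take ${}_1F_1(c;a;x)=e^x\,{}_1F_1(a-c;a;-x)$. In case (2) take, for $x\ge1$,
\begin{equation}\label{pfaff}
{}_2F_1\Big(A,B;a;\frac{1-x}2\Big)=\Big(\frac{1+x}2\Big)^{-B}{}_2F_1\Big(a-A,B;a;\frac{x-1}{x+1}\Big),
\end{equation}
and for $x\le-1$ take the same function with $(x,a)$ replaced by $(-x,b)$. Where $\sigma>0$ put $\phi=1$, so that $T\phi=c$.

Let $f$ have $Z$ real zeros, and assume that the real zeros of $\sigma f$ are simple. These cut $\R$ into intervals. After discarding the unbounded intervals on which $\sigma<0$, we are left with $Z+1$ consecutive ones. On such an interval $I$, where we may suppose $f>0$,
\[
\int_I\frac\omega\sigma\,\phi\,Tf\,dx=\int_I\frac\omega\sigma\,f\,T\phi\,dx-\Big[\omega(f'\phi-f\phi')\Big]_{\partial I}.
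\]
The bracket vanishes at zeros of $\sigma$ and, in case (1), at $+\infty$. Each endpoint of $I$ that is a zero of $f$ contributes a positive amount to the right side. If $\sigma<0$ on $I$, there is such an endpoint and the integral on the right is zero. If $\sigma>0$ on $I$, that integral is positive.

Hence $Tf$ has the sign of $\sigma f$ somewhere in each interval. These signs alternate, so $Tf$ has at least $Z$ real zeros. Since $\deg Tf=\deg f$, the lemma follows.
\end{proof}

Factorizations into first order operators of the following kind were used in \cite{B6} and \cite{CFP}.

\begin{lem}\label{transfer}
\begin{enumerate}
\item If $\{\gamma_n\}$ is a CZDS (a multiplier sequence) for $(a+1,b+1)$, then $\{\lambda(n)\gamma_{n-1}\}$, with first term $0$, is a CZDS (a multiplier sequence) for $(a,b)$.
\item If $b>1$ and $\{\gamma_n\}$ is a CZDS for $(a+1,b-1)$, then $\{(\lambda(n)-\lambda(-a))\gamma_n\}$ is a CZDS for $(a,b)$.
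\end{enumerate}
\end{lem}

\begin{proof}
Let $q_n^{a,b}$ be the monic basis polynomials. For $b<\infty$ the standard ladder relations are
\begin{align}
Dq_n^{a,b}&=n\,q_{n-1}^{a+1,b+1},\notag\\
\big((x^2-1)D+a(x+1)+b(x-1)\big)q_{n-1}^{a+1,b+1}&=(n+a+b-1)\,q_n^{a,b},\notag\\
\big((x+1)D+b-1\big)q_n^{a,b}&=(n+b-1)\,q_n^{a+1,b-1},\label{shift}\\
\big((x-1)D+a\big)q_n^{a+1,b-1}&=(n+a)\,q_n^{a,b}.\notag
\end{align}
For $b=\infty$ the four operators are $D$, $x-a-xD$, $1-D$ and $xD+a$, and the four factors are $n$, $1$, $1$ and $n+a$.

All these operators are zero decreasing. To see this, apply Rolle's theorem to $f$, $\omega f$, $|x+1|^{b-1}f$ and $|x-1|^af$ respectively. For $b=\infty$ use $f$, $\omega f$, $e^{-x}f$ and $|x|^af$, counting the zero at $+\infty$ of the middle two. Now insert the operator of $\{\gamma_n\}$ between the first two operators for (1), and between the last two for (2).
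\end{proof}

\begin{lem}\label{suff}
A sequence of type I or II that satisfies \eqref{C} is a CZDS for $(a,b)$.
\end{lem}

\begin{proof}
Consider type I first. Let $r'\le r$ be the largest integer such that $a+j<\rho$ for all $0\le j<r'$. The numbers $\lambda(i)$, $0\le i<m$, and $\lambda(-a-j)$, $0\le j<r'$, are distinct zeros of $h$. Every remaining zero of $h$ can be written as $\lambda(\xi)$ with $\xi\ge-\rho$, and then $-a-r'\le\xi<m$ by \eqref{C}. So, up to a constant,
\[
H(n)=\prod_{i<m}\big(\lambda(n)-\lambda(i)\big)\prod_{j<r'}\big(\lambda(n)-\lambda(-a-j)\big)\prod_\xi\big(\lambda(n)-\lambda(\xi)\big).
\]

Put $a_1=a+m+r'$ and $b_1=b+m-r'$. The definition of $r'$ and the inequality $a\le b$ give $b-r'>0$ and $b_1\ge a_1-1$. In the basis with parameters $(a_1,b_1)$, the sequence $\{\lambda(n+m)-\lambda(\xi)\}$ has operator $\delta_{a_1,b_1}+c$ with $c=\lambda(m)-\lambda(\xi)$. Let $A=m-\xi$, so that $0<A\le a_1$. If $b=\infty$, then $c=A$. If $b<\infty$, then $c=AB$ with $B=m+\xi+2\rho\ge A$ and $A+B=a_1+b_1-1\le2b_1$, whence $A\le b_1$.

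By Lemma \ref{second} each of these sequences, and so their product, is a CZDS for $(a_1,b_1)$. Applying Lemma \ref{transfer}(2) $r'$ times and then Lemma \ref{transfer}(1) $m$ times produces $\{H(n)\}$.

For type II let $j=\lfloor d/2\rfloor$. The parameters $(a+j,b-j)$ differ by at most $1$, so $\{h(\lambda(n))\}$ is a CZDS for them by the case just proved. Use \eqref{shift} $j$ times to pass from $(a,b)$ to $(a+j,b-j)$, apply this CZDS, and use \eqref{shift} $d-j$ more times. The composition is zero decreasing and sends $q_n^{a,b}$ to $(n+a)_d\,h(\lambda(n))\,q_n^{b,a}$. Following it by $x\mapsto-x$ gives the operator of $\{(-1)^nH(n)\}$.
\end{proof}

\subsection{Necessity}
\begin{lem}\label{nec1}
If a sequence of type I or II is a CZDS for $(a,b)$, then all zeros of $H$ are real and less than $m$. If $b=\infty$, they also exceed $-a-r$.
\end{lem}

\begin{proof}
For $f=\sum f_nx^n$ we have $T[f(\cdot/\tau)](\tau x)\to\sum\gamma_nf_nx^n$ as $\tau\to\infty$. Hence $\{\gamma_n\}$, and with it $\{H(n)\}$, is a classical CZDS; this scaling argument is as in \cite{P}. Theorem \ref{CCthm} gives the first claim.

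Let $b=\infty$. Direct computation gives $\delta[e^xf(-x)]=-e^x\,((\delta+a)f)(-x)$, and therefore
\[
H(\delta)[e^xf(-x)]=e^x\,\big(H(-a-\delta)f\big)(-x).
\]
Approximating $e^x$ by $(1+x/N)^N$, we see that $H(-a-\delta)$ is zero decreasing. The first claim, applied to $H(-a-t)$, gives the second.
\end{proof}

For finite $b$ we replace this symmetry by the construction of a smooth test function.

\begin{lem}\label{smooth}
Let $b<\infty$, and let $T=h(\delta)\ne0$ be zero decreasing. If $f\in C^\infty(\R)$ and $Tf$ has $N<\infty$ real zeros, counted with multiplicity, then $f$ changes sign at most $N$ times.
\end{lem}

\begin{proof}
Suppose $f$ alternates in sign at $N+2$ points. Choose $R>1$ so that $(-R,R)$ contains these points and the zeros of $Tf$. By Rolle's theorem, any function close enough to $Tf$ in $C^N[-R,R]$ has at most $N$ zeros there. Let $g$ be a polynomial close to $f$ in $C^{N+2\deg h}[-R-5,R+5]$. Then $Tg$ has the sign of $Tf$ for $R\le|x|\le R+5$. Put
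\[
g_M=g\pm(R+3)^{-M}q_M^{a,b}.
\]
Choose the sign, and the parity of the large integer $M$, so that $\pm H(M)q_M^{a,b}$ has the sign of $Tf$ on both half-lines $|x|\ge R$.

For complex $x$ with $|x|\ge1$ we have $(|x|-1)^M\le|q_M^{a,b}(x)|\le(|x|+1)^M$. So, as $M\to\infty$, the added term and its image under $T$ tend to zero on $|x|\le R+1$, and that image dominates $Tg$ for $|x|\ge R+5$. For large $M$, therefore, $Tg_M$ has at most $N$ real zeros while $g_M$ has at least $N+1$. Both have degree $M$, which is a contradiction.
\end{proof}

\begin{lem}\label{nec2}
Let $b<\infty$, and let $T=h(\delta)\ne0$ be zero decreasing. Then $H(t)=h(\lambda(t))$ has no zero $\xi$ with $-\rho\le\xi\le-a-r$.
\end{lem}

\begin{proof}
Suppose $\xi$ is such a zero, and let $k=\deg h$. Then $\xi<-a-r$, so $\rho>a+r>0$. On $(-1,\infty)$ consider
\[
f_1={}_2F_1\Big(a+r,b-1-r;a;\frac{1-x}2\Big)=\Big(\frac{1+x}2\Big)^{1-b}{}_2F_1\Big(-r,a-b+1+r;a;\frac{1-x}2\Big).
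\]
We have $Tf_1=H(-a-r)f_1$, where the constant is nonzero. The function $f_1$ has finitely many zeros, all simple. Also $f_1=O(x^\nu)$ at $+\infty$, where $\nu=a+r-2\rho<-\rho$. Fix $J=[y_0,y_1]\subset(-1,1)$ with $y_0<y_1$ and $f_1(y_1)\ne0$. Let $N_0$ be the number of zeros of $f_1$ in $(y_1,\infty)$.

\emph{Step 1: we add $k+1$ sign changes on the right.} The equation $T\psi=0$ has a regular singular point at infinity, with indicial polynomial $H$. Each real zero $\zeta$ of $H$ of multiplicity $\mu$ thus gives real solutions on $(1,\infty)$ asymptotic to $x^\zeta\log^jx$, $0\le j<\mu$ (see \cite[Chapter 4]{CL}).

By Lemma \ref{nec1} the $2k$ zeros of $H$ are real. They form $k$ pairs $\{\zeta,-2\rho-\zeta\}$. The larger member of each pair exceeds $\nu$, and in the pair containing $\xi$ both members do. Hence there are eventually positive solutions $\psi_1,\dots,\psi_{k+1}$ with $f_1=o(\psi_1)$ and $\psi_i=o(\psi_{i+1})$ at $+\infty$.

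Take $x_1>1$ beyond the zeros of $f_1$, and a smooth $\chi$ equal to $0$ for $x\le x_1$ and to $1$ for $x\ge x_1+1$. Put $f_+=f_1+\chi\sum t_i\psi_i$. Then $Tf_+-Tf_1$ is supported in $[x_1,x_1+1]$. Choose $t_1,t_2,\dots$ in turn, each small and of sign opposite to the eventual sign of the preceding partial sum. Then $f_+$ has at least $N_0+k+1$ sign changes in $(y_1,\infty)$, while $Tf_+$ has only the $N_0$ simple zeros of $f_1$ there.

\emph{Step 2: we continue to the left at the cost of at most $k$ zeros of $Tf$.} Choose $0<A<\min(b,2\rho)$ with $H(-A)\ne0$, and put $f_0={}_2F_1(A,2\rho-A;b;\frac{1+x}2)$. By its power series and the reflected form of \eqref{pfaff}, $f_0>0$ on $(-\infty,1)$. Hence $Tf_0=H(-A)f_0$ has no zeros there.

Let $\phi_z$ be the analytic solution of $\delta\phi=z\phi$ on $(-\infty,1)$ with $\phi_z(-1)=1$. The functions $\partial_z^j\phi_z$, where $z$ is a zero of $h$ of multiplicity greater than $j$, span a $k$-dimensional space $V$ of solutions of $T\phi=0$.

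Let $g\in C^\infty(-\infty,1)$ equal $\pm Tf_0$ on $(-\infty,y_0]$ and $Tf_1$ on $[y_1,1)$. For $\phi\in V$, let $f$ be the solution of $Tf=g$ that equals $\pm f_0+\phi$ on $(-\infty,y_0]$. It exists because $T$ is nonsingular on $(-1,1)$. It coincides with $f_1$ on $[y_1,1)$ as soon as the $2k$ Cauchy data of $f$ and $f_1$ at $y_1$ agree. The space $V$ accounts for a $k$-dimensional subspace of these data. So, by variation of parameters, a suitable $\phi$ exists provided that $g$ satisfies $k$ conditions
\begin{equation}\label{moments}
\int_Jg\,\theta_i\,dx=\tau_i,\qquad i=1,\dots,k .
\end{equation}
Here the $\theta_i$ are continuous on $J$ and depend neither on $g$ nor on the sign $\pm$. They are linearly independent, because a smooth function vanishing near $y_0$ can have arbitrary Cauchy data at $y_1$.

Let $\eta\ge0$ be smooth and positive exactly on $(y_0,y_1)$. There is a real polynomial $\pi\ne0$ of degree at most $k$ with $\int_J\eta\pi\theta_i=0$ for all $i$. Write $\pi=\pi_0\pi_1$, where all zeros of $\pi_0$ lie in $(y_0,y_1)$ and $\pi_1>0$ on that interval. Changing the signs of $\pi$ and $\pi_0$ if necessary, we may assume that $\pi_0(y_1)$ has the sign of $Tf_1(y_1)$. Choose $\pm$ so that $\pm Tf_0$ has the sign of $\pi_0(y_0)$.

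There is then a smooth $g_0$, with the prescribed values outside $J$, such that $g_0/\pi_0$ is smooth and positive on $J$. The functions $\eta\pi\theta_i$ are linearly independent, so $g=g_0+\eta\pi q$ satisfies \eqref{moments} for some polynomial $q$. Adding a constant to $q$ does not affect \eqref{moments}, so we may take $q>0$ on $J$. Then $g/\pi_0>0$ on $J$, and $g$ has at most $k$ zeros in $(-\infty,y_1]$, counted with multiplicity.

Joining $f$ and $f_+$ gives a function in $C^\infty(\R)$ with at least $N_0+k+1$ sign changes, whose image under $T$ has at most $N_0+k$ zeros. This contradicts Lemma \ref{smooth}.
\end{proof}

We can now state the second main result.

\begin{thm}\label{CZ}
Let $0<a\le b\le\infty$. A nontrivial sequence is a CZDS for the Jacobi or Laguerre basis with parameters $(a,b)$ if and only if it is of type I or II and the polynomial $H$ in \eqref{Hdef} satisfies \eqref{C}. In particular, the nontrivial CZDS for $L^{(\alpha)}$ are exactly the nonzero multiples of the sequences \eqref{laglist}.
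\end{thm}

\begin{proof}
A CZDS is a multiplier sequence. If it is nontrivial, it is of type I or II by Proposition \ref{poly} or Theorem \ref{BOthm}. Lemmas \ref{nec1} and \ref{nec2} then give \eqref{C}; recall that its last clause is automatic for type II. The converse is Lemma \ref{suff}. For $b=\infty$, condition \eqref{C} says that all zeros of $H$ lie in $(-a-r,m)$, which is \eqref{laglist}.
\end{proof}

\begin{rmk}
All the multiplier sequences in Theorem \ref{FPthm} are thus CZDS. This does not extend to Theorem \ref{BOthm}. The choice $p=(y+\frac12)^2$ gives a multiple of $n^2+an+a(a+1)/4$, whose zeros are not real.
\end{rmk}

\section{Two Families of Legendre Multiplier Sequences}\label{leg}

Here $a=b=1$, so that $\delta=(x^2-1)D^2+2xD$ and $\lambda(n)=n^2+n$. The first result is Conjecture 2 of \cite{CFP}.

\begin{prop}
For all $j,k\ge1$, the operator $\delta^j(\delta^k-2^k)$ preserves reality of zeros.
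\end{prop}

\begin{proof}
The operator $\delta$ preserves reality of zeros, so we may take $j=1$. Let $\mu=n(n+5)=\lambda(n+2)-6$ be the eigenvalue for the parameters $(3,3)$. By two applications of Lemma \ref{transfer}(1), it suffices to show that $\prod(\mu+6-2\zeta)$, taken over the $k$th roots of unity $\zeta\ne1$, is a multiplier sequence for $(3,3)$.

The root $\zeta=-1$ gives $\mu+8$, for which $p=9y+8$. A conjugate pair with real part $c$ gives
\[
(\mu+6)^2-4c(\mu+6)+4=\mu(\mu-6)+(18-4c)\mu+40-24c,
\]
for which $p=144y^2+(162-36c)y+40-24c$. This quadratic has discriminant $36(36c^2+60c+89)>0$ and its vertex lies in $(-1,0)$. Also $p(0)>0$ and $p(-1)=22+12c>0$. So Corollary \ref{interval} applies to every factor.
\end{proof}

\begin{prop}\label{quartic}
The sequence $\{(n^2+n)^2+s(n^2+n)+c\}$ is a Legendre multiplier sequence if and only if
\[
-2\le s\le6,\qquad c\ge\max\Big\{0,\ \frac{(s+2)^2}8-4\Big\},
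\]
and $z^4+8z^3+(s+14)z^2+(2s+4)z+c$ has only real zeros.
\end{prop}

\begin{proof}
Here $p=4y^2+(s+2)y+c$, and the quartic in the statement is $F(z,z)$. The coefficients of $F$ have one sign exactly when $s\ge-2$ and $c\ge0$, which we assume from now on. Put $U=u+2$, $V=v+2$, $\kappa=6-s\le8$ and $\Delta=c+4-(s+2)^2/8$. Then
\[
F=(U^2-2)(V^2-2)-\kappa(U-1)(V-1)+c+\kappa-4=X^2-2Y^2+\Delta,
\]
where $X=UV+2-\kappa/2$ and $Y=U+V-\kappa/4$. The discriminant of $F$ with respect to $V$ is
\[
\mathcal D(U)=8Z^2-4\Delta(U^2-2),\qquad Z=UY-X=U^2-2-\tfrac\kappa4(U-2).
\]
If $F$ is stable, then $\mathcal D\ge0$ on $\R$ and $F(z,z)$ has only real zeros. As $U\to\infty$, the zeros in $V$ are
\[
V=\pm\sqrt2+\frac{\kappa(2\mp\sqrt2)}{4U}+O(U^{-2}),
\]
so stability also forces $\kappa\ge0$. If $\kappa=0$, both stability and the stated conditions reduce to $\Delta=0$.

Let $0<\kappa\le8$, and suppose $\mathcal D\ge0$ on $\R$. By symmetry, $F$ has no zeros with $U\in\HH$ and $V\in\R$. So the two zeros in $V$ never cross the real axis as $U$ moves in $\HH$. They lie below it when $U=it$ and $t$ is large, and hence $F$ is stable. Thus stability is equivalent to $\mathcal D\ge0$.

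This inequality implies $\Delta\ge0$. For $\kappa\ge4$ we have $\Delta\ge c+2$ in any case. For $\kappa<4$, evaluate $\mathcal D$ at a zero of $Z$ in $(0,\sqrt2)$.

Conversely, suppose that $\Delta\ge0$ and $\mathcal D$ is negative at some point, which must satisfy $U^2>2$. Note that $Z>0$ whenever $U^2\ge2$. On $\{U^2>2\}$, the function
\[
\min_VF=\Delta-\frac{2Z^2}{U^2-2}
\]
takes a positive value and tends to $-\infty$ at the ends of both half-lines. So $F$ has a critical point with $F>0$ and $U^2>2$. There $0=F_U-F_V=2X(V-U)$. If $X=0$, then $F_U=0$ gives $Y=0$ and hence $Z=0$, which is impossible. Thus $U=V$.

On the diagonal, $F$ therefore has a critical point with positive value and with second derivative $12U^2-8-2\kappa>0$. A polynomial with only real zeros has no such point. Theorem \ref{MS} completes the proof.
\end{proof}

The discriminant of the quartic in Proposition \ref{quartic} is $-16$ times the quintic in Conjecture 1 of \cite{CFP}, so we obtain the region conjectured there. For $c=0$ it gives the range $-2\le s\le4\sqrt2-2$, whereas Corollary \ref{interval} covers only $-2\le s\le2$.

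\section{Open questions}

Theorem \ref{CZ} describes the CZDS through the zeros of a polynomial in one variable. The criterion in Theorem \ref{MS} is finite, but it involves two variables, and we have not reduced it to one.

\begin{qn}
Can the polynomials $p$ of degree $k$ for which $F$ is admissible be parametrized explicitly? In the Laguerre case the monic ones form a simplex, parametrized by their ordered zeros.
\end{qn}

The proof of Proposition \ref{poly} depends on the Jacobi differential equation.

\begin{qn}
Let $Q$ be orthogonal with respect to an arbitrary positive measure on a bounded interval. Is the operator of every nontrivial $Q$-multiplier sequence a differential operator of finite order, up to a reflection?
\end{qn}

\end{document}
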